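\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\begin{document}

\title[Fourth-order dispersive systems at low regularity]
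{Low regularity well-posedness of the initial value problem
for fourth-order nonlinear dispersive systems on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of one-dimensional fourth-order dispersive equations
whose nonlinearity consists of a polynomial in the derivatives up to third
order and of nonlocal terms of integral type. We attach to each monomial an
explicit condition on $s$. When these conditions hold, we prove local
well-posedness in $H^s$ for data of any size, with analytic dependence.
Apart from certain endpoints, the conditions are necessary for a result
valid for all dispersion coefficients. For the class solved by Onodera in
$H^4$, we obtain unconditional well-posedness in $H^{3/2}$, which is optimal
for the class. For the vector and matrix models in that class we obtain
well-posedness in $H^{1/2}$. For single equations with third-order
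derivatives in the nonlinearity, we remove the smallness assumption from
the local theory of Hirayama, Ikeda and Tanaka.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}
We consider the following initial value problem for
$Q={}^t(Q_1,\ldots,Q_n):\RR\times\RR\to\CC^n$:
\begin{alignat}{2}
\left(\p_t-iM_a\p_x^4-M_b\p_x^3-iM_\lambda\p_x^2\right)Q&=F(Q)
&\quad&\text{in}\quad\RR\times\RR,
\label{eq:pde}\\
Q(0,x)&=Q_0(x)&\quad&\text{in}\quad\RR.
\label{eq:data}
\end{alignat}
The matrices $M_a$, $M_b$, $M_\lambda$ are real and diagonal, with entries
$a_j\ne0$, $b_j$, $\lambda_j$. Each component of $F$ is a finite sum
\[
F_j(Q)=F_j^L(Q,\p_xQ,\p_x^2Q,\p_x^3Q)
+\sum_r\left(\int_{-\infty}^xA_{j,r}(Q,\p_xQ)(t,y)\,dy\right)V_{j,r}(Q).
\]
A polynomial will mean a polynomial with complex coefficients in the
indicated arguments and their conjugates. We assume:
\begin{enumerate}
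\item[(H1)] $F_j^L$ is a polynomial without constant term.
\item[(H2)] $A_{j,r}$ is a polynomial without constant or linear terms, of
degree at most $d_A$ in $(\p_xQ,\overline{\p_xQ})$, and $V_{j,r}$ is a
polynomial without constant term.
\end{enumerate}
Consider a monomial $\p_x^{\alpha_1}u_1\cdots\p_x^{\alpha_p}u_p$, where each
$u_i$ is a component of $Q$ or $\overline Q$ and
$\alpha_1\ge\cdots\ge\alpha_p\ge0$. We call
$\alpha=(\alpha_1,\ldots,\alpha_p)$ its \emph{type}.

The system \eqref{eq:pde} was introduced by Onodera \cite{O} as a common
framework for models from nonlinear science and geometric analysis. His
conditions (F1)--(F3) imply (H1), (H2) and the following restriction:
\begin{enumerate}
\item[(O)] Every monomial of $F_j^L$ has type $(2,0,0)$, or has type
$(1,\ldots,1,0,\ldots,0)$ with at least one zero and at most $d$ ones.
\end{enumerate}
In his notation one can take $d=d_2$ and $d_A=d_4+2$. He proved local
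well-posedness in $H^m$ for integers $m\ge4$ by a gauged energy method. He
also suggested that a full use of the smoothing effect could lower the
regularity or enlarge the class, and he proposed to classify the systems by
the regularity they require.

The aim of this paper is to find the regularity required by each type of
monomial, uniformly in the dispersion coefficients.
Theorem~\ref{theorem:lwp} gives well-posedness for large data under explicit
inequalities on $s$, without assuming (O). Theorem~\ref{theorem:ill} shows
that norm inflation can occur as soon as one of the inequalities is strictly
reversed. Under (O), the exponent $4$ can be replaced by $3/2$ in general,
and by $1/2$ if $d\le3$ and $d_A\le1$ (Theorem~\ref{theorem:O}).

The proof is a contraction argument based on local smoothing, maximal
function and bilinear estimates. Third-order derivatives use up the whole
smoothing effect, so their contribution does not become small on short time
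intervals. We deal with this by showing that a high power of the relevant
linear operator is small.

Section~\ref{section:background} lists examples.
Section~\ref{section:results} states the theorems and compares them with
earlier work, and Section~\ref{section:idea} explains the method.
Sections~\ref{section:linear}--\ref{section:large} contain the estimates.
The theorems are proved in Sections~\ref{section:proof}
and~\ref{section:ill}. The estimates for the free equation are proved in the
Appendix.

\section*{Notation used throughout this paper}
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$.
Unless stated otherwise, $C$ depends only on the system and on the exponents
of the norms involved. It does not depend on frequency parameters or on the
time $T\in(0,1]$. The letter $\ep$ denotes a small positive number which may
change from line to line. A subscript $T$ on a Lebesgue space refers to
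$t\in[0,T]$, and
$\langle f,z\rangle=\int_0^T\!\int_\RR f\overline z\,dxdt$. We set
$D=-i\p_x$.

The \emph{spectrum} of a function is the support of its Fourier transform in
$x$. A function is \emph{band-limited} if its spectrum lies in a bounded set
independent of $t$. Frequency parameters such as $N,M,L,R,\Lambda$ belong to
$\{1,2,4,\ldots\}$. Fix a real even $\chi\in C_0^\infty((-2,2))$ equal to $1$
on $[-1,1]$, and set
\[
P_{\le N}=\chi(D/N),\quad P_{>N}=I-P_{\le N},\quad
P_1=P_{\le1},\quad P_N=P_{\le N}-P_{\le N/2}\ \ (N\ge2).
\]
The symbol of $P_N$ is supported in $\Delta_N$, where $\Delta_1=[-2,2]$ and
$\Delta_N=\{N/2\le|\xi|\le2N\}$ for $N\ge2$. We put
$\widetilde P_N=P_{N/2}+P_N+P_{2N}$, with $P_{1/2}=P_{\le1/2}=0$.

\section{Background of \eqref{eq:pde}}
\label{section:background}
We record the types which occur in the main examples. The full equations in
the first three groups are displayed in \cite[Sections 2 and 3]{O}.

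First, the Fukumoto--Moffatt model of a vortex filament \cite{FM} is a single
equation whose nonlinearity is a linear combination of
\[
|\psi|^2\psi_{xx},\quad\psi^2\overline{\psi}_{xx},\quad
\psi_x^2\overline\psi,\quad|\psi_x|^2\psi,\quad|\psi|^2\psi,\quad|\psi|^4\psi.
\]
The types are
\begin{equation}
(2,0,0),\qquad(1,1,0),\qquad(0,0,0),\qquad(0,0,0,0,0).
\label{eq:types}
\end{equation}

Second, the $n$-component model of ultrashort optical pulses in \cite{WZY}
and the matrix equation in \cite{Malham} involve only the types
\eqref{eq:types} and $(1,0,0)$.

Third, Ding and Wang \cite{DW} reduced the generalized bi-Schr\"odinger flow
into a complex Grassmannian to an equation for a matrix-valued function $q$.
Its local terms have the types \eqref{eq:types}. Its nonlocal part is a
multiple of
\[
q\int_{-\infty}^xq^*(qq^*)_yq\,dy
+\left(\int_{-\infty}^xq(q^*q)_yq^*\,dy\right)q.
\]
All of these examples satisfy (O) with $d=2$ and $d_A\le1$.

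Fourth, third-order derivatives appear in the fourth-order member of the
hierarchy of the derivative nonlinear Schr\"odinger equation; see \cite{HIT}.
Its monomials have degree at least three and carry at most three derivatives
in total. This equation does not satisfy (O).

\section{Main theorems}
\label{section:results}
For a type $\alpha=(\alpha_1,\ldots,\alpha_p)$ and $1\le k\le p$, set
\begin{align}
g(p,k)&=\min\left\{\frac{9-k}2,\ \frac{13-k}4,\ \frac{3p-1}2-k\right\},
\label{eq:g}\\
E_k=E_k(\alpha,s)&=\alpha_1+\cdots+\alpha_k-(k-1)s-g(p,k).
\label{eq:E}
\end{align}
For $k\ge2$ put $m_k=g(p,k-1)-g(p,k)$, so that
\begin{equation}
E_k=E_{k-1}+\alpha_k+m_k-s.
\label{eq:rec}
\end{equation}
We have $g(1,1)=0$, and the other values are as follows:
\begin{equation}
\begin{array}{c|c|l}
p&g(p,1)&(m_2,\ldots,m_p)\\\hline
2&3/2&(1)\\
3&3&(1,1)\\
4&3&(1/4,1/4,1)\\
\ge5&3&(1/4,1/4,1/4,1/4,1/2,\ldots,1/2)
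\end{array}
\label{eq:table}
\end{equation}

\begin{definition}
A number $s\ge0$ is \emph{admissible for $\alpha$} if $E_k(\alpha,s)\le0$ for
$1\le k\le p$, where equality is allowed only if $k=1$, or $p\le3$, or
$k=p=4$. It is \emph{admissible for $F$} if it is admissible for every type
occurring in the $F_j^L$ and, when nonlocal terms are present,
\begin{equation}
s\ge\frac12\ \ (d_A\le1),\qquad
s\ge1\ \ (2\le d_A\le8),\qquad
s>\frac32-\frac4{d_A-1}\ \ (d_A\ge9).
\label{eq:N}
\end{equation}
\end{definition}

If $s$ is admissible, then so is every larger number. The space
$X^s(J)\subset C(J;H^s)$ in the next theorem is defined in
Section~\ref{section:linear}. For $Q\in X^s(J)$ we shall see that
$F(P_{\le M}Q)$ converges as a distribution when $M\to\infty$. The limit is
the meaning of $F(Q)$, and \eqref{eq:pde} is understood in the sense of
distributions.

\begin{theorem}
\label{theorem:lwp}
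Assume {\rm(H1)} and {\rm(H2)}, and let $s$ be admissible for $F$. For every
$\rho_0>0$ there is $T=T(\rho_0)>0$ with the following properties, where
$\mathcal B=\{Q_0\in H^s(\RR;\CC^n):\|Q_0\|_{H^s}<\rho_0\}$.
\begin{enumerate}
\item[(i)] (Existence and uniqueness.) For each $Q_0\in\mathcal B$, the
problem \eqref{eq:pde}--\eqref{eq:data} has exactly one solution
$Q\in X^s([-T,T])$.
\item[(ii)] (Analytic dependence.) The map $Q_0\mapsto Q$ is real analytic
from $\mathcal B$ to $X^s([-T,T])$.
\item[(iii)] (Persistence of regularity.) For every $\sigma>s$, this map is
real analytic from $\mathcal B\cap H^\sigma$, with the topology of
$H^\sigma$, to $C([-T,T];H^\sigma)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{theorem:O}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(O)}. The conclusions of
Theorem~\ref{theorem:lwp} hold if
\begin{equation}
s\ge\frac12\ \ (d\le3),\qquad s>\frac7{12}\ \ (d=4),\qquad
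s>\frac32-\frac3{d-1}\ \ (d\ge5),
\label{eq:L}
\end{equation}
and if \eqref{eq:N} holds when nonlocal terms are present. In particular,
they hold for every $s\ge3/2$. Moreover, solutions are unique in the whole
space $C([-T,T];H^{3/2})$.
\end{theorem}

We say that \emph{norm inflation} occurs in $H^s$ if there are solutions
$Q^{(\ell)}\in C(\RR;H^\infty)$ and times $t_\ell\to0$ such that
$\|Q^{(\ell)}(0)\|_{H^s}\to0$ and $\|Q^{(\ell)}(t_\ell)\|_{H^s}\to\infty$.

\begin{theorem}
\label{theorem:ill}
Let $s\in\RR$, $n=3$ and $F_1=F_2=0$. In each of the following cases there
are $M_a$, $M_b$, $M_\lambda$ for which norm inflation occurs in $H^s$:
\begin{enumerate}
\item[(i)] $E_k(\alpha,s)>0$ and
$F_3=\prod_{i\le k}\p_x^{\alpha_i}Q_1\prod_{i>k}\p_x^{\alpha_i}Q_2$;
\item[(ii)] $d_A\ge2$, $s<\frac32-\frac4{d_A-1}$ and
$F_3=Q_2\int_{-\infty}^x(\p_yQ_1)^{d_A}dy$;
\item[(iii)] $s<1$ and $F_3=Q_2\int_{-\infty}^x|\p_yQ_1|^2dy$.
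\end{enumerate}
\end{theorem}

Let us compare these statements with what was known.

First, Theorem~\ref{theorem:O} contains \cite[Theorem 3.1]{O}. That is the
only well-posedness theorem we know for this class on the line when $n\ge2$
or nonlocal terms are present. The later papers \cite{OT1,OT2} concern the
torus and $H^m$ with $m\ge4$. The existence time now depends on
$\|Q_0\|_{H^s}$ in place of $\|Q_0\|_{H^4}$, and continuity of the solution
map is improved to analyticity. The first three groups of examples in
Section~\ref{section:background} are well-posed in $H^{1/2}$.

Second, none of the numbers in \eqref{eq:N} and \eqref{eq:L} can be lowered.
For \eqref{eq:N} this is Theorem~\ref{theorem:ill}\,(ii), (iii), except for
the value $1/2$, which the class (O) already requires. For \eqref{eq:L}, use
part (i). One has $E_3=1-2s$ for $(2,0,0)$, $E_4=7/4-3s$ for $(1,1,1,1,0)$,
and $E_d=(d-1)(3/2-s)-3$ for $(1,\ldots,1,0)$ with $d\ge5$ ones. Hence $3/2$
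is the smallest exponent for which the entire class of \cite{O} is
well-posed. Part (i) also shows that no $s$ works in general for linear terms
with a derivative, for quadratic terms with a second derivative, or for terms
with a fourth derivative.

Third, Theorem~\ref{theorem:lwp} appears to be new also for single equations
without nonlocal terms. Following work of Segata \cite{Segata} and of Huo and
Jia \cite{HJ07,HJ11}, Hirayama, Ikeda and Tanaka
\cite[Theorems 1.1 and 1.3]{HIT} treated polynomials with monomials of degree
at least three. If derivatives of order at most $\gamma\le3$ occur, they
proved local well-posedness for $s\ge(3\gamma-1)/2$. If each monomial carries
at most $\gamma$ derivatives in total, they proved it for $s\ge(\gamma-1)/2$.
For $\gamma=3$ they assume small data, as does \cite{HJ11}. In both of these
ranges $E_k\le(k-1)(\gamma-3)/2+(\gamma-3)+4-k-g(p,k)$ or
$E_k\le\gamma-(k-1)(\gamma-1)/2-g(p,k)$ can be checked against
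\eqref{eq:table} when $\gamma=3$: each reduces to $E_k\le4-k-g(p,k)$. This
bound is zero if $k=1$ or $p=3$, and is negative otherwise. Thus
Theorem~\ref{theorem:lwp} removes the smallness assumption in the same
ranges $s\ge4$ and $s\ge1$, endpoints included.

There are several further related results. Adams \cite{A1,A2} treats the
scalar integrable hierarchies, where in \cite{A2} a gauge transformation
adapted to the equation is available. Harrop-Griffiths \cite{HG} proves a
large data theorem for third-order equations with general polynomial
nonlinearities. Kondo and Okamoto \cite{KO} characterize the well-posed
scalar second-order equations at high regularity.

\begin{remark}
Theorem~\ref{theorem:ill} concerns the worst system with a given type of
nonlinearity. A particular system may do better because of cancellations or
nonresonance. We do not treat $s<0$ or the remaining equality cases, such as
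$s=7/12$ for $d=4$. In particular, the small data global results of
\cite{HIT} at the scaling exponent are not contained in ours.
\end{remark}

\section{Idea of the proof of Theorem~\ref{theorem:lwp}}
\label{section:idea}
We pair a monomial with a test function and decompose all $p+1$ factors
dyadically. The two highest frequencies are placed in the local smoothing
space $L_x^\infty L_T^2$, and the others in maximal function spaces
$L_x^rL_T^\infty$. This is the method of Kenig, Ponce and Vega
\cite{KPV91,KPV93}, and the best choice of the exponents $r$ produces the
table \eqref{eq:table}. The endpoints need in addition a bilinear estimate,
as in \cite{HIT}. We prove it by an interaction identity in the manner of
Planchon and Vega \cite{PV} and Ifrim and Tataru \cite{IT}. This works for any
pair of dispersion relations.

The three entries of \eqref{eq:g} have a simple meaning. Wave packets of
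frequency $N$ and width $N^{(\vartheta-1)/2}$ keep their shape over a
distance $N^\vartheta$. The entries measure the interaction of $k$ such
packets with $p-k$ slow waves for $\vartheta=-1$, $0$ and $3$. These
configurations give the examples of Section~\ref{section:ill}.

A nonlocal term $WV$, where $W=\int_{-\infty}^xA$, is split into two parts.
If the frequency of $W$ is not much larger than that of $V$, only
$\|W\|_{L_x^\infty}$ is needed. Otherwise the integral gains a derivative,
and $V$ is absorbed into the test function.

These estimates have small constants, except for an expression $B\p_x^3U$ in
which $B$ has low frequency and is integrable in $x$. As in other large data
theories \cite{KPV98,BT}, we freeze $B$ at the initial time and move this
term to the linear part. After a Laplace transform in $t$, the free resolvent
is a sum of right-going and left-going exponentials. A long product in which
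all factors go the same way is of Volterra type and gains a factorial. A
change of direction is small by oscillation. Erdo\u{g}an, Goldberg and Schlag
\cite{EGS} used this mechanism for Schr\"odinger operators with large
magnetic potentials. Here it requires no condition on the matrix structure of
$B$ or on the signs of the $a_j$.

\section{Function spaces and estimates for the linear equation}
\label{section:linear}
Put $U={}^t(Q,\overline Q)$,
$\omega_j(\xi)=a_j\xi^4-b_j\xi^3-\lambda_j\xi^2$ and
$\omega_{n+j}(\xi)=-\omega_j(-\xi)$. Then \eqref{eq:pde} and its conjugate
read
\begin{equation}
\p_tU=i\Omega(D)U+G(U),\qquad\Omega=\diag(\omega_1,\ldots,\omega_{2n}).
\label{eq:U}
\end{equation}
Here $G$ has the same form and the same types as $F$, but contains no
conjugates. We study \eqref{eq:U} for arbitrary $\CC^{2n}$-valued $U$.

Every scalar function in $X^s$ below comes with one symbol
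$\omega\in\{\omega_1,\ldots,\omega_{2n}\}$, and different functions may have
different symbols. We write
\[
\cS(t)=e^{it\omega(D)},\qquad\cI f(t)=\int_0^t\cS(t-t')f(t')\,dt'.
\]
On vectors, these operators and the norms below are taken componentwise. For
functions on $[0,T]\times\RR$, define
\begin{align*}
\|u\|_{S_N}&=\|u\|_{L_T^\infty L_x^2}+N^{3/2}\|u\|_{L_x^\infty L_T^2}
+N^{-1/4}\|u\|_{L_x^4L_T^\infty}+N^{-1}\|u\|_{L_x^2L_T^\infty},\\
\|f\|_{S_N'}&=\sup\left\{\|fz\|_{L^1_{T,x}}:\|z\|_{S_N}\le1\right\},\\
\|u\|_{Z_N}&=\|u\|_{S_N}+\|(\p_t-i\omega(D))u\|_{S_N'},\\
\|u\|_{X^s}^2&=\sum_NN^{2s}\|P_Nu\|_{Z_N}^2,\qquad
\|f\|_{Y^s}^2=\sum_NN^{2s}\|P_Nf\|_{S_N'}^2.
\end{align*}
The functions $u\in C([0,T];H^s)$ with $\|u\|_{X^s}<\infty$ form a Banach
space $X^s$. The space $X^s(J)$ on another compact interval $J$ is defined in
the same way. Restriction to a subinterval does not increase the norm.

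All these norms are invariant under translations in $x$. Hence convolution in
$x$ with a kernel is bounded on them by the $L^1$ norm of the kernel. In
particular $\|\p_x^kP_Nu\|_{Z_N}\lesssim N^k\|P_Nu\|_{Z_N}$, and
$P_{\le M}u\to u$ in $X^s$. By the inequalities of H\"older and Minkowski,
\begin{equation}
\|f\|_{S_N'}\le\min\left\{\|f\|_{L_T^1L_x^2},\,
N^{-3/2}\|f\|_{L_x^1L_T^2}\right\},\qquad
\|f\|_{Y^s}\lesssim\|f\|_{L_T^1H^s}.
\label{eq:forcing}
\end{equation}
For $f\in L_T^1L_x^2$, duality gives
\begin{equation}
\|f\|_{Y^s}\sim\sup\Bigl|\sum_N\langle f,z_N\rangle\Bigr|,
\label{eq:dual}
\end{equation}
where the supremum is over finite families $(z_N)$ with spectra in $\Delta_N$
and $\sum N^{-2s}\|z_N\|_{S_N}^2\le1$.

Let $v$ have spectrum in $\Delta_N$ and $\|v\|_{S_N}\le1$. Then
\[
\|v\|_{L^6_{T,x}}^6\le\|v\|_{L_x^\infty L_T^2}^2\|v\|_{L_x^4L_T^\infty}^4
\le N^{-2},\qquad\|v\|_{L^2_{T,x}}^2\le T.
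\]
Interpolation and Bernstein's inequality give
\begin{gather}
\|v\|_{L^r_{T,x}}^r\le T^{(6-r)/4}N^{-(r-2)/2}\qquad(2\le r\le6),
\label{eq:low}\\
\|v\|_{L^r_{T,x}}\lesssim N^{1/2-5/r},\qquad
\|v\|_{L_T^rL_x^\infty}\lesssim N^{1/2-4/r}\qquad(6\le r\le\infty).
\label{eq:high}
\end{gather}

The next proposition is of a known kind; see \cite{KPV91,HIT}. The Appendix
proves it in the form we need.

\begin{proposition}
\label{prop:linear}
If $P_N\phi\in L^2$ and $P_Nf\in L_T^1L_x^2$, then
\begin{gather}
\|\cS P_N\phi\|_{Z_N}\lesssim\|P_N\phi\|_{L^2},\qquad
\|\cI P_Nf\|_{Z_N}\lesssim\|P_Nf\|_{S_N'},
\label{eq:lin}\\
\|\cS P_N\phi\|_{L_x^2L_T^\infty}\lesssim(1+T^{1/4}N)\|P_N\phi\|_{L^2}.
\label{eq:max}
\end{gather}
Consequently $\|\cS\phi\|_{X^s}\lesssim\|\phi\|_{H^s}$ and
$\|\cI f\|_{X^s}\lesssim\|f\|_{Y^s}$.
\end{proposition}

\begin{proposition}
\label{prop:bilinear}
There is a constant $K_0$ such that, if $N\ge K_0M$ and
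$u,v\in C([0,T];L^2)$ have spectra in $\Delta_N$ and $\Delta_M$, then
\[
\|uv\|_{L^2_{T,x}}\lesssim N^{-3/2}\|u\|_{Z_N}\|v\|_{Z_M}.
\]
\end{proposition}

\begin{proof}
Let $\omega$ and $\widetilde\omega$ be the symbols of $u$ and $v$. We may
assume that both norms equal $1$ and that the spectrum of $u$ lies in a
half-line. Put $f=(\p_t-i\omega(D))u$. Since $\widetilde P_N$ maps
$L_x^2L_T^\infty$ into $S_N$, both $f$ and $\p_tu$ belong to $L_x^2L_T^1$.
Hence $|u|^2$ is absolutely continuous in $t$ with values in $L_x^1$, and
\[
\p_t|u|^2=\p_xJ+2\Re(f\overline u),\qquad\|f\overline u\|_{L^1_{T,x}}\le1.
\]
Here $J$ is the sesquilinear differential expression in $u$ with symbol
$j(\xi,\eta)=(\omega(\xi)-\omega(\eta))/(\xi-\eta)$. The same holds for $v$,
with $\widetilde J$ and $\widetilde j$. The quantity
$\iint_{x<y}|u(t,x)|^2|v(t,y)|^2dxdy$ lies in $[0,1]$. Integrating its time
derivative, we get
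\begin{equation}
\left|\int_0^T\!\!\int_\RR\left(J|v|^2-|u|^2\widetilde J\right)dxdt\right|
\lesssim1.
\label{eq:virial}
\end{equation}

The symbol of this quartic form is
$j(\xi_1,\eta_1)-\widetilde j(\xi_2,\eta_2)$, where
$\eta_1=\xi_1+\xi_2-\eta_2$. It differs from $\omega'(\xi_1+\xi_2)$ by a
polynomial in $(\xi_1,\xi_2,\eta_2)$ of degree at most three with no term
$\xi_1^3$. Therefore
\[
|\langle\omega'(D)(uv),uv\rangle|\lesssim1+
\sum_{k\le2,\ k+l+l'\le3}
\|\p_x^ku\,\p_x^lv\|_{L^2_{T,x}}\|u\,\p_x^{l'}v\|_{L^2_{T,x}}.
\]
Let $\Theta=\sup_{h\in\RR}\|u\,v(\cdot,\cdot+h)\|_{L^2_{T,x}}$, which is
finite. Writing derivatives as convolutions gives
$\|\p_x^ku\,\p_x^lv\|_{L^2_{T,x}}\lesssim N^kM^l\Theta$. If $K_0$ is large,
$\omega'$ has constant sign and size $N^3$ on the spectrum of $uv$. Applying
the last inequality to all translates of $v$, we obtain
$N^3\Theta^2\lesssim1+N^2M\Theta^2$. The last term is absorbed when $K_0$ is
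large.
\end{proof}

\section{Estimates for the nonlinear terms}
\label{section:nonlinear}
In this section all functions are band-limited, and $\sigma\ge s\ge0$. Let
$R\ge4$ and $\Lambda=K_1R$, where $K_1$ is a fixed dyadic number which is at
least $16$ and at least $16$ times the degree of each $F_j^L$. We write
\begin{gather}
\delta=R^{-\theta}+R^{1/\theta}T^\theta,
\label{eq:delta}\\
[u_1,\ldots,u_p]_\sigma=\sum_i\|u_i\|_{X^\sigma}\prod_{j\ne i}\|u_j\|_{X^s},
\nonumber
\end{gather}
where $\theta>0$ is small and depends only on $s$, $\sigma$ and $F$. Thus
$\delta$ is small if first $R$ is large and then $T$ is small.

For a type $\alpha$, put
\[
\cM=\prod_{i=1}^p\p_x^{\alpha_i}u_i,\qquad
\cM^\sharp=\sum_{i:\,\alpha_i=3}(\p_x^3P_{>\Lambda}u_i)
\prod_{j\ne i}\p_x^{\alpha_j}P_{\le R}u_j.
\]

\begin{proposition}
\label{prop:local}
{\rm(i)} If $s$ is admissible for $\alpha$, then
\[
\|\cM-\cM^\sharp\|_{Y^\sigma}\lesssim\delta\,[u_1,\ldots,u_p]_\sigma.
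\]
{\rm(ii)} If $p\ge2$, $0<\kappa\le s$ and $E_k(\alpha,s)<\kappa$ for all $k$,
then
\[
\|\cM\|_{Y^{\sigma-\kappa}}\lesssim\delta\,[u_1,\ldots,u_p]_\sigma.
\]
\end{proposition}

\begin{proof}
In part (i) we set $\kappa=0$. If $p=1$, then $\alpha=(0)$ and
\eqref{eq:forcing} applies. Let $p\ge2$ and expand $u_i=\sum P_{N_i}u_i$. The
part in which all $N_i\le\Lambda$ is bounded in $L_T^1H^\sigma$ by
$CT\Lambda^C\prod\|u_i\|_{X^s}$. So we may assume
$\max_{i\ge1}N_i>\Lambda$.

We use \eqref{eq:dual}, with a test function $z_{N_0}$. Only
$N_0\lesssim\max_{i\ge1}N_i$ contributes, so the factor $N_0^{\sigma-s}$ can
be moved to the $u_i$ of highest frequency. It therefore suffices to treat
$\sigma=s$. Set
\[
c_0(N)=N^{\kappa-s}\|z_N\|_{S_N},\qquad c_i(N)=N^s\|P_Nu_i\|_{Z_N}.
\]
We call the functions $\p_x^{\alpha_i}P_{N_i}u_i$ inputs. List the inputs and
$\overline{z_{N_0}}$ as $v_0,\ldots,v_p$, so that their frequencies satisfy
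$L_0\ge\cdots\ge L_p$. There are finitely many orderings, and we fix one. The
integral of $v_0\cdots v_p$ vanishes unless $L_0\sim L_1$, which we assume.
Put $\mu_k=s-\kappa$ if $v_k$ is the test function, and $\mu_k=\alpha_i-s$ if
$v_k$ is the $i$-th input. We call $w$ a \emph{weight} if
\[
\left|\int_0^T\!\!\int_\RR v_0\cdots v_p\,dxdt\right|
\lesssim w\prod_{i=0}^pc_i(N_i).
\]
Any weighted geometric mean of two weights is a weight.

\medskip\noindent
\underline{The basic weight:}
If $p\ge3$, place $v_0$ and $v_1$ in $L_x^\infty L_T^2$. For $k\ge2$, place
$v_k$ in $L_x^{r_k}L_T^\infty$, where $r_k=2,4,\infty$ according as
$m_k=1,1/4,1/2$. By \eqref{eq:table}, $\sum1/r_k=1$. If $p=2$, place
$v_0,v_1,v_2$ in $L_x^\infty L_T^2$, $L^2_{T,x}$, $L_x^2L_T^\infty$. With
$L_{p+1}=1$, H\"older's inequality gives the weight
\begin{equation}
\begin{gathered}
w_0=L_1^{-g(p,1)}\prod_{k=2}^pL_k^{m_k}\prod_{k=0}^pL_k^{\mu_k}
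\sim\prod_{k=1}^p\left(\frac{L_k}{L_{k+1}}\right)^{\gamma_k},\\
\gamma_k=\mu_0+\cdots+\mu_k-g(p,k).
\end{gathered}
\label{eq:w0}
\end{equation}
If the test function is among $v_0,\ldots,v_k$, then
$\gamma_k\le E_k-\kappa$. If it is not, then $k<p$ and
\[
\gamma_k\le\alpha_1+\cdots+\alpha_{k+1}-(k+1)s-g(p,k)
=E_{k+1}-s-m_{k+1}<0.
\]
In part (ii) all $\gamma_k$ are therefore negative, and $L_0^{-\ep}$ is a
weight.

In part (i) all $\gamma_k\le0$, so $w_0\lesssim1$. The equality $\gamma_1=0$
holds only if $p\ge3$ and $\{v_0,v_1\}$ consists of the test function and an
input with $\alpha_i=3$. We distinguish four cases.

\medskip\noindent
\underline{Case 1: $p\ge5$.}
Here $\gamma_k<0$ for $k\ge2$. Thus $L_0^{-\ep}$ is a weight if $\gamma_1<0$,
and $L_2^{-\ep}$ is a weight if $\gamma_1=0$.

\medskip\noindent
\underline{Case 2: $p\le4$, $\gamma_1=0$ and $L_1\ge K_0L_2$.}
Apply Proposition~\ref{prop:bilinear} to the highest input and $v_2$, and
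place the test function in $L_x^\infty L_T^2$. Place $v_3$ in
$L_x^2L_T^\infty$ if $p=3$, and $v_3,v_4$ in $L_x^4L_T^\infty$ if $p=4$. The
factor $L_1^{-3}\prod L_k^{m_k}$ in \eqref{eq:w0} is replaced by
$L_1^{-3}L_3$ or $L_1^{-3}(L_3L_4)^{1/4}$. Hence $L_2^{-1/4}$ is a weight.

\medskip
In the remaining cases $p\le4$, and either $\gamma_1<0$ or $L_1\sim L_2$. So
the first factor in the last product of \eqref{eq:w0} is
$O((L_2/L_0)^\ep)$.

\medskip\noindent
\underline{Case 3: not Case 2, and $p=3$, $\gamma_2=0$, $L_2\ge K_0L_3$.}
Since $\gamma_2=0$, the function $v_3$ is an input. Apply
Proposition~\ref{prop:bilinear} to $v_3$ and one of the inputs among
$v_0,v_1,v_2$. Estimate the other two factors in $L^4_{T,x}$ by
\eqref{eq:low}. This replaces $L_1^{-3}L_2L_3$ by $T^{1/4}L_2^{-2}$, so
$T^{1/4}(L_0/L_2)^3L_3^{-1}$ is a weight. A geometric mean with
$w_0\lesssim(L_2/L_0)^\ep$ gives the weight
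$T^\ep(L_2/L_0)^\ep L_3^{-\ep}$.

\medskip\noindent
\underline{Case 4: all other configurations with $p\le4$.}
For $2\le k<p$ we have $\gamma_k<0$ or $L_k\sim L_{k+1}$. Hence
$w_0\lesssim(L_p/L_0)^\ep$. Next, place all factors in $L^{p+1}_{T,x}$. Since
$g(p,p)=(p-1)/2$, \eqref{eq:low} gives the weight
\[
T^{1/4}L_p^{-g(p,p)}\prod_kL_k^{\mu_k}
\le T^{1/4}(L_0/L_p)^CL_p^{\gamma_p}\le T^{1/4}(L_0/L_p)^C.
\]
A geometric mean gives the weight $T^\ep(L_p/L_0)^\ep$.

\medskip\noindent
\underline{Summation:}
We always have $L_0>\Lambda$. If $\gamma_1=0$, then the highest input has
$\alpha_i=3$ and $N_i>\Lambda$, and $L_2$ is the largest frequency of the
other inputs. The terms with $L_2\le R$ belong to $\cM^\sharp$ and have been
subtracted, so $L_2>R$. In every case, therefore, the sum of the weights over
$L_2,\ldots,L_p$ is $O(R^{-\ep}+T^\ep)$, uniformly in $L_0\sim L_1$. We bound
the sequences $c_i$ attached to $v_2,\ldots,v_p$ by their suprema, and apply
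the Cauchy--Schwarz inequality to the sum over $L_0\sim L_1$. This proves
both parts.
\end{proof}

The following computation is needed for the nonlocal terms and for
Theorem~\ref{theorem:O}.

\begin{lemma}
\label{lemma:types}
Let $\alpha=(1,\ldots,1,0,\ldots,0)$ have length $p$ and exactly $d$ ones.
\begin{enumerate}
\item[(i)] If $d<p$ and \eqref{eq:L} holds, then $s$ is admissible for
$\alpha$.
\item[(ii)] If $p\ge2$, $d_A\ge\max\{d,2\}$ and \eqref{eq:N} holds, then
$E_k<1$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=1/2$, $d=p-1$ and $p=1,2,3,4$, the vectors $(E_1,\ldots,E_p)$ are
\[
(0),\qquad(-\tfrac12,0),\qquad(-2,-\tfrac12,0),\qquad
(-2,-\tfrac54,-\tfrac12,0).
\]
This gives (i) for $p\le4$. If $2\le p\le4$ and $s\ge1$, then
$E_k\le1-g(p,k)\le1/2$, which gives (ii).

Let $p\ge5$ and $s\ge1/2$. Then $E_k<0$ for $k\le3$, and $E_4\le7/4-3s$. For
$5\le k\le d$ we have $E_k=(k-1)(3/2-s)-3$. For $k>\max\{d,1\}$,
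\eqref{eq:rec} gives $E_k\le E_{k-1}$. Part (i) follows. So does part (ii),
because \eqref{eq:N} implies $s\ge1$ and $(d_A-1)(3/2-s)<4$.
\end{proof}

\begin{proposition}
\label{prop:nonlocal}
Let $A=\prod_{i=1}^p\p_x^{\alpha_i}u_i$, where $p\ge2$,
$\alpha_i\in\{0,1\}$ and $\sum\alpha_i\le d_A$. Let
$W=\int_{-\infty}^xA\,dy$ and $V=v_1\cdots v_q$ with $q\ge1$. If \eqref{eq:N}
holds, then
\[
\|WV\|_{Y^\sigma}\lesssim\delta\,[u_1,\ldots,u_p,v_1,\ldots,v_q]_\sigma.
\]
\end{proposition}

\begin{proof}
The function $W$ is bounded and band-limited. Write $WV=\Pi_1+\Pi_2$, where
\[
\Pi_1=\sum_N(P_{\le8N}W)P_NV,\qquad
\Pi_2=\sum_{L\ge16}(P_LW)P_{\le L/16}V.
\]

\noindent
\underline{Estimate of $\Pi_2$:}
Put $\kappa=1/2$ if $d_A\le1$, and $\kappa=1$ if $d_A\ge2$. Then
$\kappa\le s$. By Lemma~\ref{lemma:types}, Proposition~\ref{prop:local}\,(ii)
applies to $A$. Sobolev's embedding bounds $V$ in $L_T^\infty L_x^2$, and
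also in $L^\infty_{T,x}$ if $\kappa=1$. Hence
\[
\|P_{\le L/16}V\|_{L^\infty_{T,x}}\lesssim L^{1-\kappa}\prod\|v_i\|_{X^s}.
\]
We have $P_LW=\p_x^{-1}P_LA$, and the kernel of $\p_x^{-1}P_L$ has $L^1$ norm
$O(L^{-1})$. For a family $(z_N)$ as in \eqref{eq:dual},
\[
\sum_N\langle\Pi_2,z_N\rangle=-\sum_{L\ge16}\langle A,\widetilde z_L\rangle,
\qquad
\widetilde z_L=\p_x^{-1}P_L
\Bigl(\overline{P_{\le L/16}V}\sum_{L/4\le N\le4L}z_N\Bigr).
\]
The function $\widetilde z_L$ has spectrum in $\Delta_L$, and
\[
\|\widetilde z_L\|_{S_L}\lesssim
L^{-\kappa}\prod\|v_i\|_{X^s}\sum_{L/4\le N\le4L}\|z_N\|_{S_N}.
\]
Thus
$\|\Pi_2\|_{Y^\sigma}\lesssim\|A\|_{Y^{\sigma-\kappa}}\prod\|v_i\|_{X^s}$,
which gives the required bound.

\medskip\noindent
\underline{Estimate of $\Pi_1$:}
The $N$-th term has spectrum in $\{|\xi|\le18N\}$, and $\sigma>0$. So for
fixed $t$ we have, by the usual product estimate,
\begin{equation}
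\|\Pi_1\|_{H^\sigma}\lesssim\|W\|_{L^\infty}\|V\|_{H^\sigma}
\lesssim\|W\|_{L^\infty}
\sum_i\|v_i\|_{H^\sigma}\prod_{j\ne i}\|v_j\|_{L^\infty}.
\label{eq:Pi1}
\end{equation}
By \eqref{eq:forcing}, it suffices to integrate this in $t$ and gain a power
of $T$.

Suppose $d_A\ge2$, and put $r_0=\max\{9,5(d_A-1)/4\}$. Then $r_0>d_A$, and
\eqref{eq:N} gives $s>3/2-5/r_0$. By \eqref{eq:high}, the norms of $u_i$ and
$\p_xu_i$ in $L^{r_0}_{T,x}$ are $O(\|u_i\|_{X^s})$. Their norms in
$L^2_{T,x}$ are $O(T^{1/2}\|u_i\|_{X^s})$, since $s\ge1$. Let
$\ell=\max\{2,\sum\alpha_i\}<r_0$. Place $\ell$ factors of $A$, including all
differentiated ones, in $L^\ell_{T,x}$, and the others in $L^\infty_{T,x}$.
Then
\[
\|W\|_{L_T^1L_x^\infty}\le\|A\|_{L^1_{T,x}}
\lesssim T^\ep\prod\|u_i\|_{X^s}.
\]
This suffices because $H^s\subset L^\infty$.

Suppose $d_A\le1$, and put
$\|u\|_*=\|u\|_{H^{1/2}}+\sum_N\|P_Nu\|_{L^\infty}$. By \eqref{eq:high}, the
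norm of $\|u(t)\|_*$ in $L_T^r$ is $O(\|u\|_{X^{1/2}})$ for every $r<\infty$.
By \eqref{eq:Pi1} and H\"older's inequality in $t$, it is enough to prove
\begin{equation}
\|W\|_{L^\infty}\lesssim\prod\|u_i\|_*.
\label{eq:W}
\end{equation}
This is clear if $A$ contains no derivative. Otherwise $A=f\p_xu_1$, where
$f=u_2\cdots u_p$ and
$\|f\|_{H^{1/2}}+\|f\|_{L^\infty}\lesssim\prod_{i\ge2}\|u_i\|_*$. Write
\[
A=\sum_{N\ge16}(P_{\le N/16}f)\p_xP_Nu_1+\sum_{M>N/16}(P_Mf)\p_xP_Nu_1.
\]
The $N$-th term of the first sum is integrable and has spectrum in
$\{N/4\le|\xi|\le4N\}$. Its integral from $-\infty$ to $x$ is its convolution
with a kernel of $L^1$ norm $O(N^{-1})$, and so is
$O(\|f\|_{L^\infty}\|P_Nu_1\|_{L^\infty})$. The $L^1$ norm of the second sum
is at most
\[
C\sum_{M>N/16}N\|P_Mf\|_{L^2}\|P_Nu_1\|_{L^2}
\lesssim\|f\|_{H^{1/2}}\|u_1\|_{H^{1/2}}
\]
by Schur's test. This proves \eqref{eq:W}.
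\end{proof}

Now let $s$ be admissible for $F$. Collecting the terms $\cM^\sharp$ of all
local monomials of $G$, we write
\begin{equation}
G(U)=\bB(P_{\le R}U)\,\p_x^3P_{>\Lambda}U+G^\flat(U).
\label{eq:split}
\end{equation}
The matrix $\bB(V)$ is a polynomial in $V,\ldots,\p_x^3V$ which does not
depend on $R$. It is zero if $F$ contains no third-order derivative. The
spectrum of $\bB(P_{\le R}U)$ lies in $[-\Lambda/8,\Lambda/8]$.

\begin{proposition}
\label{prop:B}
If $\|U_0\|_{H^s}\le\rho_0$, then
$\|\bB(P_{\le R}U_0)\|_{L^1}\le\beta(\rho_0)$, with a bound independent of
$R$. If $V,V'$ have spectra in $[-2R,2R]$ and $X^s$ norms at most $\rho$,
then
\[
\|\bB(V)-\bB(V')\|_{L_x^1L_T^\infty}\le C(\rho)(\log R)\|V-V'\|_{X^s}.
\]
\end{proposition}

\begin{proof}
The entries of $\bB$ are linear combinations of products
$\prod_{i=2}^p\p_x^{\alpha_i}u_i$. Here $s$ is admissible for
$(3,\alpha_2,\ldots,\alpha_p)$, so $p\ge3$ and $E_1=0$. Decompose the factors
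dyadically, order the frequencies as $L_2\ge\cdots\ge L_p$, and use the
spaces $L_x^{r_k}L_T^\infty$ as in \eqref{eq:w0}. By \eqref{eq:rec}, each
piece is bounded in $L_x^1L_T^\infty$ by
\[
C\prod_{k=2}^p(L_k/L_{k+1})^{E_k}\prod_{i=2}^pc_i(N_i).
\]
The first product is $O(L_2^{-\ep})$ if $p\ge5$, and $O((L_4/L_2)^\ep)$ if
$p=4$. In both cases the sum is $O(\prod\|u_i\|_{X^s})$. If $p=3$, the first
product is at most $1$, and the sum over $N_2,N_3\lesssim R$ is
$O((\log R)\prod\|u_i\|_{X^s})$. The second assertion follows by
multilinearity.

For the first assertion with $p\ge4$, apply the bound to $P_{\le R}\cS U_0$
and put $t=0$. For $p=3$, the inequality $E_2\le0$ means $\alpha_2\le s-1$,
and the Cauchy--Schwarz inequality applies.
\end{proof}

\section{Estimate for a linear system with a large third-order term}
\label{section:large}
For a matrix function $B\in L_x^1L_T^\infty$ with spectrum in
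$[-\Lambda/8,\Lambda/8]$, put
\[
\cT_BU=\cI\left(B\,\p_x^3P_{>\Lambda}U\right).
\]
If $U$ has spectrum in $\{r\le|\xi|\le r'\}$, then $\cT_BU$ has spectrum in
\begin{equation}
\{r/2\le|\xi|\le2r'\}\cap\{|\xi|\ge\Lambda/2\}.
\label{eq:spread}
\end{equation}
In particular $P_{\le R}\cT_B=0$. By \eqref{eq:forcing} and \eqref{eq:lin},
\[
\|P_N\cT_BP_MU\|_{Z_N}
\lesssim(M/N)^{3/2}\|B\|_{L_x^1L_T^\infty}\|P_MU\|_{Z_M},
\]
and the left side vanishes unless $M\sim N$. Hence
\begin{equation}
\|\cT_BU\|_{X^\sigma}\lesssim\|B\|_{L_x^1L_T^\infty}\|U\|_{X^\sigma}.
\label{eq:TB}
\end{equation}
The next proposition replaces the smallness of the data.

\begin{proposition}
\label{prop:large}
For $\sigma\ge0$ and $\beta>0$ there are positive constants
$\eta_0(\sigma,\beta)$ and $C_1(\sigma,\beta)$ with the following property.
Let $B=B(x)$ be independent of $t$, with spectrum in
$[-\Lambda/8,\Lambda/8]$ and $\|B\|_{L^1}\le\beta$. If
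$\Lambda T^{1/4}\le\eta_0$, then $I-\cT_B$ is invertible on $X^\sigma$, and
its inverse has norm at most $C_1$.
\end{proposition}

\begin{proof}
Put $\eta=\Lambda T^{1/4}$. We assume that $\eta$, and hence $T$, is small.
Let $z=\tau-i/T$ with $\tau\in\RR$, so that $|z|\ge1/T$ is large.

\medskip\noindent
\underline{The roots of $\omega_j(\zeta)=z$:}
The four roots are non-real and simple. They satisfy
$|\zeta|\sim|z|^{1/4}$ and $|\omega_j'(\zeta)|\sim|\zeta|^3$. We claim that
\begin{equation}
\omega_j(\zeta)=\omega_k(\zeta')=z,\quad\Im\zeta>0>\Im\zeta'
\quad\Longrightarrow\quad|\zeta-\zeta'|\gtrsim|z|^{1/4}.
\label{eq:roots}
\end{equation}
Suppose that $|\zeta-\zeta'|\le c|z|^{1/4}$ with $c$ small. Then both
imaginary parts are at most $c|z|^{1/4}$ in modulus. The real parts $\xi$ and
$\xi'$ have the same sign and size $|z|^{1/4}$. Let $a$ and $a'$ be the
leading coefficients of $\omega_j$ and $\omega_k$. Taylor expansion of these
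real polynomials at $\xi$ and $\xi'$ gives
\begin{align*}
\Re z&=a\xi^4(1+o(1))=a'\xi'^4(1+o(1)),\\
\Im z&=4a\xi^3(\Im\zeta)(1+o(1))=4a'\xi'^3(\Im\zeta')(1+o(1)),
\end{align*}
where $o(1)$ is small if $c$ and $T$ are small. By the first line, $a$ and
$a'$ have the same sign. By the second, $\Im\zeta$ and $\Im\zeta'$ then have
the same sign. This contradiction proves \eqref{eq:roots}.

\medskip\noindent
\underline{Powers of $\cK=B\p_x^3\cI$:}
Let $f$ be band-limited, vanish for $t<0$, and satisfy
$e^{-t/T}f\in L_x^1L_t^2(\RR^2)$. Then $e^{-t/T}f\in L^2(\RR^2)$ by
Bernstein's inequality. Let $h(\tau,x)$ be its Fourier transform in $t$. The
corresponding transform of $e^{-t/T}\p_x^3\cI f$ is obtained by applying to
$h_j(\tau,\cdot)$ the multiplier
\[
\frac{\xi^3}{\omega_j(\xi)-z}
=\sum_{\omega_j(\zeta)=z}\frac{\zeta^3}{\omega_j'(\zeta)}\,\frac1{\xi-\zeta}.
\]
So it equals $(\Gamma_++\Gamma_-)*h(\tau,\cdot)$, where $\Gamma_\pm$ is the
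diagonal matrix with entries
\[
\pm i\,1_{\{\pm x>0\}}\sum_{\omega_j(\zeta)=z,\ \pm\Im\zeta>0}
\frac{\zeta^3}{\omega_j'(\zeta)}\,e^{i\zeta x}.
\]
We have $|\Gamma_\pm|\le C_2$, uniformly in $\tau$, $x$ and $T$. Define
$\cK_\pm h=B\,(\Gamma_\pm*h)$ on $L_x^1L_\tau^2$. Then
\[
\|\cK_\pm h(\cdot,x)\|_{L_\tau^2}
\le C_2|B(x)|\int_{\pm(x-y)>0}\|h(\cdot,y)\|_{L_\tau^2}\,dy.
\]
Iterating and integrating over an ordered simplex, we get
\begin{equation}
\|\cK_\pm^\ell\|\le(C_2\beta)^\ell/\ell!\,.
\label{eq:volterra}
\end{equation}

The kernel of $\cK_+\cK_-$ is
$B(x)\int\Gamma_+(x-y)B(y)\Gamma_-(y-y')\,dy$. Each entry of the integral is
a sum, with bounded coefficients, of terms
\[
\int_{-\infty}^{\min\{x,y'\}}e^{i\zeta(x-y)+i\zeta'(y-y')}B_{jk}(y)\,dy,
\]
where $\zeta,\zeta'$ are as in \eqref{eq:roots}. The exponential has modulus
at most $1$ on the domain of integration. One integration by parts bounds the
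term by
\[
\frac{\|B\|_{L^\infty}+\|B'\|_{L^1}}{|\zeta-\zeta'|}
\lesssim\Lambda\beta\,T^{1/4}=\beta\eta,
\]
where we used Bernstein's inequality. The same argument applies to
$\cK_-\cK_+$. Hence $\|\cK_\pm\cK_\mp\|\lesssim\beta^2\eta$.

In the expansion of $(\cK_++\cK_-)^\ell$, every word other than
$\cK_\pm^\ell$ contains a factor $\cK_\pm\cK_\mp$. The values of $\cK f$ on
$[0,T]$ depend only on those of $f$ on $[0,T]$, and there
$1/3\le e^{-t/T}\le1$. By Plancherel's theorem, on band-limited functions we
obtain
\begin{equation}
\|\cK^\ell\|_{L_x^1L_T^2\to L_x^1L_T^2}
\le6(C_2\beta)^\ell/\ell!+C(\ell,\beta)\eta.
\label{eq:powers}
\end{equation}

\noindent
\underline{Powers of $\cT_B$:}
The kernel of $\p_x^3P_{\le\Lambda}\cS(t)$ is $O(\Lambda^4)$. So
$B\p_x^3P_{\le\Lambda}\cI$ has norm $O(\beta\Lambda^4T)=O(\beta\eta^4)$ on
$L_x^1L_T^2$. Therefore \eqref{eq:powers} also holds for
$\widetilde\cK=B\p_x^3P_{>\Lambda}\cI$, with a different $C(\ell,\beta)$.
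Since $\cT_B^{\ell+1}=\cI\widetilde\cK^\ell B\p_x^3P_{>\Lambda}$, we have
\[
\|P_N\cT_B^{\ell+1}P_MU\|_{Z_N}
\lesssim(M/N)^{3/2}\beta\,\|\widetilde\cK^\ell\|\,\|P_MU\|_{Z_M}.
\]
By \eqref{eq:spread}, the left side vanishes unless
$|\log_2(M/N)|\le\ell+3$. Thus
\[
\|\cT_B^{\ell+1}\|_{X^\sigma\to X^\sigma}
\le C(\sigma)^{\ell+1}\beta
\left\{6(C_2\beta)^\ell/\ell!+C(\ell,\beta)\eta\right\}.
\]
Choose $\ell=\ell(\sigma,\beta)$ and then $\eta_0$ so that this is at most
$1/2$. Together with \eqref{eq:TB}, it shows that $\sum_k\cT_B^k$ converges,
with a bound depending only on $\sigma$ and $\beta$.
\end{proof}

\section{Proof of Theorems~\ref{theorem:lwp} and \ref{theorem:O}}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lwp}]
The substitution $t\mapsto-t$ gives a system with the same types, so we work
on $[0,T]$. It suffices to treat \eqref{eq:U}. Indeed, \eqref{eq:U} is
invariant under $(U',U'')\mapsto(\overline{U''},\overline{U'})$. By
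uniqueness, the solution with data $(Q_0,\overline{Q_0})$ then has the form
$(Q,\overline Q)$.

By Section~\ref{section:nonlinear} and the proof of \eqref{eq:TB}, each
multilinear term of $G$ is bounded from band-limited elements of $X^s$ to
$Y^s$. So for $U\in X^s$ the sequence $G(P_{\le M}U)$ is Cauchy in $Y^s$. It
converges as a distribution by \eqref{eq:dual}, and $\cI G(P_{\le M}U)$
converges in $X^s$. By uniqueness for the free equation, $U\in X^s$ solves
\eqref{eq:U} with $U(0)=U_0$ if and only if
\begin{equation}
U=\cS U_0+\cR(U)+\cT_{\bB(P_{\le R}U)}U.
\label{eq:integral}
\end{equation}
Here $\cR$ is the continuous extension of $\cI G^\flat$; see
\eqref{eq:split}. It is a polynomial map. If
$\|U\|_{X^s},\|U'\|_{X^s}\le\rho$, Propositions~\ref{prop:local}
and~\ref{prop:nonlocal} give
\begin{equation}
\begin{aligned}
\|\cR(U)-\cR(U')\|_{X^s}&\le C(\rho)\,\delta\,\|U-U'\|_{X^s},\\
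\|\cR(U)\|_{X^\sigma}&\le C(\sigma,\rho)\,\delta\,\|U\|_{X^\sigma}.
\end{aligned}
\label{eq:R}
\end{equation}

\noindent
\underline{Local existence:}
Put $\Phi(U)=\cS U_0+\cR(U)$. The equation \eqref{eq:integral} is equivalent
to
\[
U=\Phi(U)+\cT_{\bB(P_{\le R}\Phi(U))}U.
\]
Indeed, since $P_{\le R}\cT_B=0$, either equation implies
$P_{\le R}U=P_{\le R}\Phi(U)$.

Fix $U_*$ with $\|U_*\|_{H^s}\le\rho_0$, and set $B_*=\bB(P_{\le R}U_*)$. Let
$\beta=\beta(\rho_0)$ be as in Proposition~\ref{prop:B}, and assume
$\Lambda T^{1/4}\le\eta_0(s,\beta)$. By Proposition~\ref{prop:large},
\eqref{eq:integral} is equivalent to $U=\Psi(U,U_0)$, where
\[
\Psi(U,U_0)=(I-\cT_{B_*})^{-1}\left\{\Phi(U)+\cT_{H(U)}U\right\},\qquad
H(U)=\bB(P_{\le R}\Phi(U))-B_*.
\]

Take $U_0=U_*$. The norm of $(I-\cT_{B_*})^{-1}\cS U_*$ in $X^s$ is at most a
constant $C_3(\rho_0)$, independent of $R$ and $T$. Fix any
$\rho\ge2C_3(\rho_0)$, and put $\delta_1=(\delta+R^4T)\log R$. We assume
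$\delta_1\le1$. The function
\[
P_{\le R}\cS U_*-P_{\le R}U_*=\cI\left(i\Omega(D)P_{\le R}U_*\right)
\]
has $X^s$ norm $O(R^4T\rho_0)$. On the ball $\|U\|_{X^s}\le\rho$,
\eqref{eq:R} and Proposition~\ref{prop:B} therefore give
\begin{equation}
\begin{aligned}
\|H(U)\|_{L_x^1L_T^\infty}&\le C(\rho)\delta_1,\\
\|H(U)-H(U')\|_{L_x^1L_T^\infty}&\le C(\rho)\delta_1\|U-U'\|_{X^s}.
\end{aligned}
\label{eq:H}
\end{equation}
Here and below the constants may also depend on $\rho_0$. With \eqref{eq:TB}
we obtain
\begin{align*}
\|\Psi(U,U_*)\|_{X^s}&\le\rho/2+C(\rho)\delta_1,\\
\|\Psi(U,U_*)-\Psi(U',U_*)\|_{X^s}&\le C(\rho)\delta_1\|U-U'\|_{X^s}.
\end{align*}
Choose $R$ large and then $T$ small, depending only on $\rho_0$ and $\rho$.
Then $\Psi(\cdot,U_*)$ maps the ball into its interior, with Lipschitz
constant at most $1/2$. Its fixed point is a solution. Taking
$\rho=2C_3(\rho_0)$ gives $T=T(\rho_0)$.

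\medskip\noindent
\underline{Uniqueness of the solution:}
Let two solutions in $X^s$ have the same data. Choose $\rho_0$ larger than
their norms in $L_T^\infty H^s$, and $\rho\ge2C_3(\rho_0)$ larger than their
norms in $X^s$. On an interval $[0,T']$ with $T'=T'(\rho_0,\rho)$, both are
fixed points of the same contraction, so they agree there. Finitely many such
steps cover $[0,T]$.

\medskip\noindent
\underline{Analytic dependence:}
With $B_*$ fixed, $\Psi$ is a continuous polynomial map from $X^s\times H^s$
to $X^s$. At the fixed point with data $U_*$, its derivative in $U$ has norm
at most $1/2$. The analytic implicit function theorem gives fixed points
which depend holomorphically on $U_0$ near $U_*$. By uniqueness, they are the
solutions constructed above. This proves (ii).

\medskip\noindent
\underline{Persistence of regularity:}
Let $U_*\in H^\sigma$. Apply Proposition~\ref{prop:large}, \eqref{eq:TB} and
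\eqref{eq:R} in $X^\sigma$, together with \eqref{eq:H}. For a larger $R$ and
a shorter time $T'=T'(\sigma,\rho_0)$, we get
\[
\|\Psi(U,U_*)\|_{X^\sigma}
\le C(\sigma,\rho_0)\|U_*\|_{H^\sigma}+\tfrac12\|U\|_{X^\sigma}
\qquad\text{if }\|U\|_{X^s}\le\rho.
\]
The iterates starting from $0$ are bounded in $X^\sigma([0,T'])$ and converge
in $X^s([0,T'])$. By Fatou's lemma, the limit belongs to $X^\sigma([0,T'])$.
The step $T'$ depends only on $\sigma$ and on the $H^s$ norm, which is
bounded on $[0,T]$. So finitely many steps give $U\in X^\sigma([0,T])$.

Finally, $\sigma$ is itself admissible. Near a given datum, the solution map
into $C([0,T];H^\sigma)$ is thus obtained by composing finitely many of the
analytic maps given by (ii) for $\sigma$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:O}]
For the type $(2,0,0)$ we have $(E_1,E_2,E_3)=(-1,-s,1-2s)$. The bounds in
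\eqref{eq:L} increase with $d$. So Lemma~\ref{lemma:types}\,(i) shows that
$s$ is admissible for $F$, and Theorem~\ref{theorem:lwp} applies.

Some $s<3/2$ is admissible. For the last assertion it therefore suffices to
show that every solution $U\in C([0,T];H^{3/2})$ belongs to $X^s$ for all
$s<3/2$. In this part constants may depend on $U$, $T$ and $\ep$, and $\ep$
is arbitrarily small. Write $U_N=P_NU$ and $U_{\le N}=P_{\le N}U$. Uniformly
in $t$,
\begin{equation}
\begin{gathered}
\|U_N\|_{L^2}\lesssim N^{-3/2},\qquad\|U_{\le N}\|_{L^\infty}\lesssim1,\\
\|\p_xU_{\le N}\|_{L^\infty}\lesssim N^\ep,\qquad
\|\p_x^2U_{\le N}\|_{L^\infty}\lesssim N.
\end{gathered}
\label{eq:apriori}
\end{equation}

Split $G=G^1+G^2+G^3$ into the terms of type $(2,0,0)$, the other local
terms, and the nonlocal terms. These map $H^{3/2}$ continuously into
$H^{-1/2}$, $L^2$ and $H^{3/2-\ep}$, respectively. For $G^3$, use the
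notation of Proposition~\ref{prop:nonlocal}. We have
$A\in L^1\cap H^{1/2-\ep}$, $V\in H^{3/2}$ and $\p_x(WV)=AV+W\p_xV$.
Multiplication by $W$ is bounded on $L^2$ and $H^1$, and hence on $H^{1/2}$.
By this continuity, the usual meaning of $G(U)$ agrees with
$\lim G(U_{\le M})$.

\medskip\noindent
\underline{Estimates on short intervals:}
We subdivide time according to the frequency, as Koch and Tzvetkov do in
\cite{KT}. Suppose that, for some $\nu\in[0,2]$,
\begin{equation}
\|P_NG(U)\|_{L^2_{T,x}}\lesssim N^{\nu-3/2}.
\label{eq:nu}
\end{equation}
Divide $[0,T]$ into $\lceil N^\nu\rceil$ equal intervals $J$. The numbers
\[
y_J=\|U_N\|_{L_J^\infty L_x^2}+\|P_NG(U)\|_{L_J^1L_x^2}
\]
satisfy $\sum_Jy_J^2\lesssim N^{\nu-3}$. Duhamel's formula on $J$,
\eqref{eq:lin} and \eqref{eq:max} give
\[
\|U_N\|_{L_x^\infty L_J^2}\lesssim N^{-3/2}y_J,\qquad
\|U_N\|_{L_x^2L_J^\infty}\lesssim N^{1-\nu/4}y_J.
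\]
Summing the squares, we get
\begin{equation}
\|U_N\|_{L_x^\infty L_T^2}\lesssim N^{\nu/2-3},\qquad
\|U_N\|_{L_x^2L_T^\infty}\lesssim N^{\nu/4-1/2}.
\label{eq:short}
\end{equation}

The hypothesis \eqref{eq:nu} holds with $\nu=2$. Then \eqref{eq:apriori} and
\eqref{eq:short} give $\|G^1(U_{\le M})\|_{L^2_{T,x}}\lesssim(\log2M)^2$.
Also,
\[
\|G^1(U)-G^1(U_{\le M})\|_{H^{-1}}
\lesssim\|U-U_{\le M}\|_{H^1}\lesssim M^{-1/2}.
\]
Taking $M=N^2$, we see that \eqref{eq:nu} holds with $\nu=7/4$. By
\eqref{eq:short}, $U\in L_x^2L_T^\infty$, and
\begin{equation}
\|U_N\|_{L_x^\infty L_T^2}\lesssim N^{-3/2-\sigma}
\label{eq:boot}
\end{equation}
holds with $\sigma=5/8$.

\medskip\noindent
\underline{Iteration:}
Assume \eqref{eq:boot} for some $\sigma>1/2$. Expand $(G^1+G^2)(U)$ as the
telescoping sum over $M$ of
$(G^1+G^2)(U_{\le M})-(G^1+G^2)(U_{\le M/2})$. Each difference is a finite
sum of products with spectrum in $\{|\xi|\lesssim M\}$. In each product one
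factor is a component of $\p_x^kU_M$, and the others come from $U_{\le M}$ or
$U_{\le M/2}$. There are three possibilities.
\begin{itemize}
\item The product comes from $G^1$ and $k=2$. Placing the other two factors
in $L_x^2L_T^\infty$, we bound it by $CM^{1/2-\sigma}$ in $L_x^1L_T^2$.
\item It comes from $G^1$ with $k=0$, or from $G^2$ with $k=1$. By (O), one
of the other factors is undifferentiated. Place that factor in
$L_x^2L_T^\infty$, use \eqref{eq:boot} for $\p_x^kU_M$, and use
\eqref{eq:apriori} for the rest. The product is $O(M^{-1/2-\sigma+\ep})$ in
$L^2_{T,x}$.
\item It comes from $G^2$ and $k=0$. By \eqref{eq:apriori}, it is
$O(M^{-3/2+\ep})$ in $L^2_{T,x}$.
\end{itemize}
Sum over $M\gtrsim N$ and include $G^3$. By \eqref{eq:forcing} and
\eqref{eq:lin},
\[
\|U_N\|_{Z_N}\lesssim N^{-3/2}+\|P_NG(U)\|_{S_N'}\lesssim N^{-\sigma'},
\qquad\sigma'=\min\{\sigma+\tfrac12,\tfrac32\}-\ep.
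\]
In particular \eqref{eq:boot} holds with $\sigma'$. Two steps starting from
$\sigma=5/8$ give $\|U_N\|_{Z_N}\lesssim N^{-3/2+\ep}$. Hence $U\in X^s$ for
every $s<3/2$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:ill}}
\label{section:ill}
Since $F_1=F_2=0$ and $F_3$ does not contain $Q_3$, the solution with data
$(\phi_1,\phi_2,0)\in H^\infty$ is global. It is given by
\[
Q_1=e^{it\omega_1(D)}\phi_1,\qquad Q_2=e^{it\omega_2(D)}\phi_2,\qquad
Q_3=\cI F_3(Q_1,Q_2).
\]
Lower bounds for such a Duhamel term are a standard way to disprove
smoothness of a solution map; see \cite{HIT} for fourth-order equations. Here
the Duhamel term is a component of the exact solution.

\begin{proof}[Proof of Theorem~\ref{theorem:ill}]
(i) Put $c=(p-k)/k$ and
\[
\omega_1(\xi)=\omega_2(\xi)=\xi^4-2c^2\xi^2,\qquad
\omega_3(\xi)=k\left\{\omega_1(\xi/k-c)-\omega_1(-c)\right\}.
\]
Since $\omega_1'(-c)=0$, the polynomial $\omega_3$ has no constant or linear
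term. So these symbols come from a system of the form \eqref{eq:pde}.

Fix $\vartheta\in[-1,3)$. For large $N$ and a small constant $c_0>0$, set
\begin{gather*}
w_1=N^{(1-\vartheta)/2},\qquad w_2=N^{-\max\{\vartheta,0\}},\qquad
t_N=c_0N^{\vartheta-3},\\
\widehat{\phi_1}=N^{-s-\ep}w_1^{-1/2}1_{[N,N+w_1]},\qquad
\widehat{\phi_2}=N^{-\ep}w_2^{-1/2}1_{[1,1+w_2]}.
\end{gather*}
Then $w_2\le w_1\le N$ and $t_N\to0$. The data have $H^s$ norm
$O(N^{-\ep})$.

Let $\xi_1,\ldots,\xi_k\in[N,N+w_1]$ have mean $\xi_*$, let
$\xi_{k+1},\ldots,\xi_p\in[1,1+w_2]$, and let $\xi=\sum\xi_i$. Then
$\xi/k-c=\xi_*+O(w_2)$. Taylor expansion at $\xi_*$ gives
\[
\Bigl|\omega_3(\xi)-\sum_{i\le k}\omega_1(\xi_i)
-\sum_{i>k}\omega_2(\xi_i)\Bigr|
\lesssim N^3w_2+N^2w_1^2+1\lesssim N^{3-\vartheta}.
\]
If $c_0$ is small, the oscillating factor in the Duhamel integral therefore
has real part at least $1/2$ on $[0,t_N]$. All $\xi_i$ are positive. Hence
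\[
|\widehat{Q_3}(t_N,\xi)|\gtrsim t_NN^{\alpha_1+\cdots+\alpha_k}h(\xi),
\]
where $h$ is the convolution of $k$ copies of $\widehat{\phi_1}$ and $p-k$
copies of $\widehat{\phi_2}$. The function $h$ is supported in an interval of
length $O(w_1)$ on which $\xi\sim N$. So
\[
\|h\|_{L^2}\gtrsim w_1^{-1/2}\|h\|_{L^1}
=N^{-ks-p\ep}w_1^{(k-1)/2}w_2^{(p-k)/2}.
\]
It follows that $\|Q_3(t_N)\|_{H^s}\gtrsim N^{\varphi(\vartheta)-p\ep}$,
where
\[
\varphi(\vartheta)=\sum_{i\le k}\alpha_i-(k-1)s+\vartheta-3
+\frac{(k-1)(1-\vartheta)}4-\frac{(p-k)\max\{\vartheta,0\}}2.
\]
By \eqref{eq:g}, $\max\{\varphi(-1),\varphi(0),\varphi(3)\}=E_k(\alpha,s)>0$.
Choose $\vartheta\in[-1,3)$ with $\varphi(\vartheta)>0$, and then
$\ep<\varphi(\vartheta)/p$.

(ii) Use the same construction with $k=d_A$, $p=d_A+1$,
$\alpha=(1,\ldots,1,0)$ and $\vartheta=-1$. The function $(\p_xQ_1)^{d_A}$ is
integrable and has spectrum in $[kN,2kN]$. So the integral from $-\infty$
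inserts the factor $1/(i(\xi_1+\cdots+\xi_k))$, which has constant argument
and size $N^{-1}$. The exponent $\varphi(-1)$ is replaced by
\[
\varphi(-1)-1=(d_A-1)(3/2-s)-4>0.
\]

(iii) Take $\omega_1=\omega_2=\omega_3=\xi^4$. Since $s<1$, for each integer
$\ell\ge2$ there are Schwartz functions with
\[
\|\phi_1\|_{H^s}\le\ell^{-1},\qquad\|\phi_1'\|_{L^2}^2\ge\ell^4,\qquad
\|\phi_2\|_{H^s}=\ell^{-1}.
\]
Use the data $(\phi_1(\cdot+x_0),\phi_2,0)$. As $x_0\to\infty$, the integral
$\int_{-\infty}^x|\p_yQ_1|^2dy$ converges boundedly and pointwise to
$\|\phi_1'\|_{L^2}^2$. By dominated convergence,
$Q_3(t)\to t\|\phi_1'\|_{L^2}^2Q_2(t)$ in $L^2$. Lower semicontinuity of the
norm gives $\liminf_{x_0\to\infty}\|Q_3(1/\ell)\|_{H^s}\ge\ell^2$. It remains
to take $t_\ell=1/\ell$ and $x_0$ large.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:linear}}
\label{section:appendix}
The homogeneous estimates follow the arguments of \cite{KPV91}. The splitting
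of the retarded kernel is a version of the one introduced by Bejenaru,
Ionescu, Kenig and Tataru \cite{BIKT} and used in \cite{Po,HIT}.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We shall prove
\begin{equation}
\|\cS P_N\phi\|_{S_N}
+\frac{\|\cS P_N\phi\|_{L_x^2L_T^\infty}}{1+T^{1/4}N}\lesssim\|\phi\|_{L^2}
\label{eq:A1}
\end{equation}
and, for bounded $f$ with compact support,
\begin{equation}
\begin{split}
\|\cI P_Nf\|_{S_N}\lesssim\min\bigl\{&\|f\|_{L_T^1L_x^2},\
N^{-3/2}\|f\|_{L_x^1L_T^2},\\
&N^{1/4}\|f\|_{L_x^{4/3}L_T^1},\ N\|f\|_{L_x^2L_T^1}\bigr\}.
\end{split}
\label{eq:A2}
\end{equation}
The proof applies to any real quartic polynomial $\omega$. The change
$t\mapsto T-t$, $\omega\mapsto-\omega$ then shows that each bound in
\eqref{eq:A2} also holds for the adjoint $\cI^*$.

These bounds imply the proposition. The homogeneous estimates follow from
$P_N=\widetilde P_NP_N$. For the inhomogeneous one, use
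\[
|\langle\cI P_Nf,z\rangle|
\le\|P_Nf\|_{S_N'}\|\cI^*\widetilde P_Nz\|_{S_N}.
\]
The four norms in \eqref{eq:A2} are dual to the four terms of $S_N$, so
taking suprema over $z$ gives the result.

For bounded $N$, the kernel of $\cS(t)P_N$ is $O((1+|x|)^{-2})$ for
$|t|\le1$. Then \eqref{eq:A1} and \eqref{eq:A2} follow from Young's
inequality. For large $N$, we split $P_N$ according to the sign of $\xi$ and
consider one half $P$. On its support, $\omega'$ has constant sign,
$|\omega'|\sim N^3$ and $|\omega''|\sim N^2$. After a reflection in $x$ we
may assume $\omega'<0$.

\medskip\noindent
\underline{Kernel bounds:}
Let $K(t,x)$ be the kernel of $\cS(t)P$ or of $\cS(t)P^2$. Its phase is
$x\xi+t\omega(\xi)$. Outside the region where $xt>0$ and $|x|\sim N^3|t|$,
integration by parts gives
\begin{equation}
|K(t,x)|\lesssim N(1+N|x|+N^4|t|)^{-4}.
\label{eq:nonstat}
\end{equation}
Inside that region, van der Corput's lemma gives
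$|K|\lesssim N(1+N|x|)^{-1/2}$. Thus $K_*(x)=\sup_{|t|\le T}|K(t,x)|$
satisfies
\[
K_*(x)\lesssim N^{1/2}|x|^{-1/2},\quad
\|K_*\|_{L^1}\lesssim1+T^{1/2}N^2,\quad
\|K_*\|_{L^{4/3}}\lesssim N^{5/4}.
\]
By the Hardy--Littlewood--Sobolev and Young inequalities, convolution with
$K_*$ has norm
\begin{equation}
\begin{gathered}
O(N^{1/2}):L^{4/3}\to L^4,\qquad O(1+T^{1/2}N^2):L^2\to L^2,\\
O(N^{5/4}):L^{4/3}\to L^2\ \text{ and }\ L^2\to L^4.
\end{gathered}
\label{eq:conv}
\end{equation}

\noindent
\underline{Proof of \eqref{eq:A1}:}
The maximal function bounds follow from the first line of \eqref{eq:conv} by
composing $\cS P$ with its adjoint. The bound in $L_x^\infty L_T^2$ follows
from the substitution $\tau=\omega(\xi)$ and Plancherel's theorem in $t$. The
bound in $L_T^\infty L_x^2$ is unitarity.

\medskip\noindent
\underline{Proof of \eqref{eq:A2}:}
The first bound follows from \eqref{eq:A1} and Minkowski's inequality. For
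the second, let $K$ be the kernel of $\cS(t)P$, and write
\[
1_{\{t>0\}}K=1_{\{x>0\}}K+K^\flat.
\]
The kernel $K^\flat$ is supported in $\{xt\le0\}$, so it satisfies
\eqref{eq:nonstat} everywhere. Extending $f$ by zero, we have
\[
\cI Pf(t,x)=\int_\RR1_{\{x>y\}}\,\cS(t)P\phi_y(x)\,dy+(K^\flat*f)(t,x).
\]
Here $\widehat{\phi_y}(\xi)$ equals
$e^{-iy\xi}\int_0^Te^{-it'\omega(\xi)}f(t',y)\,dt'$ on the support of the
symbol of $P$, and is zero elsewhere. The substitution $\tau=\omega(\xi)$
gives $\|\phi_y\|_{L^2}\lesssim N^{-3/2}\|f(\cdot,y)\|_{L_T^2}$. So
\eqref{eq:A1} controls the first term.

For the second term, Young's inequality gives, for $r=2,4$,
\begin{align*}
\|K^\flat*f\|_{L_x^rL_t^\infty}
&\le\|K^\flat\|_{L_x^rL_t^2}\|f\|_{L_x^1L_T^2}
\lesssim N^{-1-1/r}\|f\|_{L_x^1L_T^2},\\
\|K^\flat*f\|_{L_x^\infty L_t^2}
&\le\|K^\flat\|_{L_x^\infty L_t^1}\|f\|_{L_x^1L_T^2}
\lesssim N^{-3}\|f\|_{L_x^1L_T^2}.
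\end{align*}
The case $r=2$ also controls the norm in $L_T^\infty L_x^2$. This proves the
second bound.

For the last two bounds, note that
$\sup_t|\cI Pf|\le K_**\|f\|_{L_T^1}$. So \eqref{eq:conv} controls the two
maximal function norms of $\cI Pf$. The estimates in $L_T^\infty L_x^2$ and
$L_x^\infty L_T^2$ follow by duality from the first two bounds for $\cI^*$.
\end{proof}

\end{document}
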